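\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\sl A single fixed point for all frequency drifts: A short proof of frequency-preserving KAM in parameterized Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the frequency-preserving KAM theorem of Tong and Li for Hamiltonian systems that depend only continuously on a parameter. It consists of one averaging step and one application of the Schauder--Tychonoff theorem, which determines the frequency drifts of all steps at once. The same fixed point gives both the tori and the continuous family of parameters. No Fourier truncation, inverse function theorem or sequence of approximate parameters is needed. The Controllability Condition is weakened to injectivity of the frequency mapping, and the estimate of the parameter is improved. The original statement on the continuous family is false in three respects if read literally; we give a counterexample for each and prove the statement in its corrected form.
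\end{abstract}

\section{Introduction and the main KAM results}\label{sec1}

KAM theory, which began with Kolmogorov \cite{Kol}, Arnold \cite{Arn} and Moser \cite{Mos62}, shows that Diophantine invariant tori survive small perturbations. A perturbation also shifts the frequency, so a prescribed frequency can be kept only if something is available to compensate for the shift. In Moser's theory of modifying terms \cite{Mos67} and in P\"oschel's formulation \cite{Pos01}, this is the role of a parameter.

Much work has gone into weakening the assumptions on that parameter. Xu and You \cite{XY} replaced nondegeneracy by a condition on the Brouwer degree, and Xu and Lu \cite{XL} allowed merely continuous dependence. Du, Li and Zhang \cite{DLZ} and Tong, Du and Li \cite{TDL} translated the parameter at every KAM step, and used a weak convexity condition to make the resulting parameters converge. Tong and Li \cite{TL} replaced weak convexity by relative singularity and controllability. Their Theorem~1.1 gives a frequency-preserving torus, an estimate for its parameter, and a continuous family of such parameters. The purpose of this paper is to prove that theorem in a simpler way.

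Among the shortest complete KAM proofs are those of P\"oschel \cite{Pos11}, following R\"ussmann \cite{Rus}, for vector fields on the torus, and of Bounemoura and Fischler \cite{BF} for Hamiltonians. Both assume analytic dependence on the parameter and invert a frequency map on a shrinking complex domain at every step. Neither treats the dependence on the prescribed frequency. Xu and Lu \cite{XL} instead extend the small divisors to all parameter values and solve a frequency equation after the iteration. Alazard and Shao \cite{AS} obtain finitely smooth tori from a fixed point theorem, by means of paradifferential calculus.

Our argument needs none of these devices, because \emph{the frequency drift is left inside the perturbation}. Every homological equation is then solved with the prescribed frequency itself. In return, the drift $b_j$ at step $j$ has to decay geometrically. It obeys a recursion $b_{j+1}=b_j+m_j$, where $m_j$ is geometrically small as long as the earlier drifts are. Read forwards, this recursion gives no decay. Read backwards, as $b_j=b_{j+1}-m_j$, it maps a compact convex set of decaying sequences into itself. A fixed point is a complete KAM iteration, and its first term $b_0$ determines the parameter.

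We now describe the setting. Let $G,\mathcal O\subset\R^n$ be compact connected sets with interior points, let $\T^n=\R^n/2\pi\mathbb Z^n$, and consider
\begin{equation}\label{H}
H(y,x,\xi,\varepsilon)=\ip{\omega(\xi)}{y}+\varepsilon P(y,x,\xi),\qquad (y,x,\xi)\in G\times\T^n\times\mathcal O,
\end{equation}
where $\omega$ and $P$ are continuous in $\xi$. As usual, and as in \cite[Section 3]{TL}, analyticity of $P$ means that the functions $P(\cdot,\cdot,\xi)$ are holomorphic and uniformly bounded on one complex neighborhood $U$ of $G\times\T^n$.

We write $|\cdot|$ for the sup-norm of vectors and for the induced norm of matrices, and $X_h=(-\partial_xh,\partial_yh)$ for the vector field of a Hamiltonian $h$. An \emph{analytic invariant torus of $h$ with frequency $\alpha$} is a real analytic embedding $K:\T^n\to G\times\T^n$ such that $K(x)-(0,x)$ lifts to a periodic function and $X_h\circ K=DK\,\alpha$. Fix $\gamma>0$ and $\tau>\max\{n-1,1\}$, and call $\alpha\in\R^n$ \emph{Diophantine} if
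\begin{equation}\label{dio}
|\ip{k}{\alpha}|\geqslant\gamma|k|^{-\tau}\qquad\text{for all }0\ne k\in\mathbb Z^n .
\end{equation}

Let $\mathcal V\subset\mathcal O$ be a neighborhood of a point $\xi_0$. Passing to its closure, we take $\mathcal V$ compact. Put
\[
\varphi(\delta)=\sup\{|\xi-\zeta|:\ \xi,\zeta\in\mathcal V,\ |\omega(\xi)-\omega(\zeta)|\leqslant\delta\}.
\]
The assumptions are the following.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{h1} [Internal Condition] $\xi_0\in\mathcal O^o$, and $\Upsilon=\omega(\xi_0)$ is Diophantine.
\item\label{h2} [Relative Singularity Condition] There is $L\geqslant0$ such that
\[
\sup_U|P(\cdot,\cdot,\xi)-P(\cdot,\cdot,\zeta)|\leqslant L|\omega(\xi)-\omega(\zeta)|\qquad\text{for all }\xi,\zeta\in\mathcal V .
\]
\item\label{h3} [Injectivity] $\varphi(0)=0$, that is, $\omega$ is injective on $\mathcal V$.
\end{enumerate}

Two comments relate them to the assumptions in \cite{TL}.
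\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*)]
\item\label{c1} The Controllability Condition of \cite{TL} consists of \ref{h3} and further requirements, chiefly $-\int_0^{\tau'}\frac{\varphi(x)}{x\ln x}dx<+\infty$ for some $\tau'\in(0,1/2]$. We do not use them. By compactness, \ref{h3} already implies that $\varphi(\delta)\to0$ as $\delta\to0^+$.
\item\label{c2} In \cite{TL} the supremum in \ref{h2} is printed over $G\times\T^n$. The proof there applies Cauchy estimates to it (see \cite[Lemma 3.2]{TL}), which requires the supremum over $U$. We use \ref{h2} only for the continuity of the family, and Section~\ref{ex1} shows that this continuity is false if the supremum is taken over real points only.
\end{enumerate}

Finally, set $\vartheta=\min_{\xi\in\partial\mathcal V}|\omega(\xi)-\Upsilon|$, which is positive by \ref{h3}, and
\[
\mathscr V=\{\hat\xi\in\mathcal V:\ |\omega(\hat\xi)-\Upsilon|<\vartheta,\ \omega(\hat\xi)\text{ is Diophantine}\}.
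\]
This set contains $\xi_0$ and the set denoted by $\mathscr V$ in \cite{TL}.

\begin{theorem}[Frequency-preserving KAM]\label{main}
Assume \ref{h1} and \ref{h3}. There are $C_*,\varepsilon_0>0$ such that for every $0<\varepsilon<\varepsilon_0$ there is a map $\xi^*:\mathscr V\to\mathcal V$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $|\xi^*(\hat\xi)-\hat\xi|\leqslant C_*\varphi(\varepsilon)$. In particular, $\xi^*(\hat\xi)\to\hat\xi$ uniformly as $\varepsilon\to0^+$.
\item $H(y,x,\xi^*(\hat\xi),\varepsilon)$ has an analytic invariant torus with frequency $\omega(\hat\xi)$ whenever
\begin{equation}\label{margin}
|\omega(\hat\xi)-\Upsilon|\leqslant\vartheta-C_*\varepsilon .
\end{equation}
This condition holds for $\hat\xi=\xi_0$, and it holds for each $\hat\xi\in\mathscr V$ once $\varepsilon$ is small enough.
\item If \ref{h2} also holds, then $\xi^*$ can be chosen continuous, with
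\begin{equation}\label{mod}
|\xi^*(\hat\xi)-\xi^*(\tilde\xi)|\leqslant\varphi\big(2|\omega(\hat\xi)-\omega(\tilde\xi)|\big)\qquad\text{for all }\hat\xi,\tilde\xi\in\mathscr V .
\end{equation}
If one of $\omega$ and $\omega^{-1}$ is Lipschitz, then a constant multiple of the modulus of continuity of the other is a modulus of continuity of $\xi^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
At $\hat\xi=\xi_0$, parts {\rm(i)} and {\rm(ii)} give the first half of \cite[Theorem 1.1]{TL} under weaker assumptions. The estimate there is $\mathcal O\big(\varphi(\varepsilon)-\int_0^\varepsilon\frac{\varphi(x)}{x\ln x}dx\big)$. Both terms are positive, so {\rm(i)} is sharper. That a torus exists without \ref{h2} can also be deduced from \cite{XL}, and we claim no novelty for this fact.
\end{remark}

\begin{remark}\label{rem2}
Theorem~\ref{main} also gives the second half of \cite[Theorem 1.1]{TL}, with two corrections that cannot be avoided. First, the printed statement has no margin \eqref{margin}. Section~\ref{ex2} shows that one is needed if $\varepsilon_0$ is to be independent of $\hat\xi$. Second, it asserts that the weaker of the moduli of $\omega$ and $\omega^{-1}$ is always a modulus of $\xi^*$. The argument in \cite[Section 4.1]{TL} reaches \eqref{mod} and then treats exactly the two Lipschitz cases in {\rm(iii)}. Section~\ref{ex3} shows that the assertion can fail in the remaining case.
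\end{remark}

\begin{remark}
Several ingredients are borrowed. Geometric rather than quadratic convergence comes from \cite{Rus,Pos11}, and shrinking the actions by a fixed factor appears in \cite{BF}. Rescaling the actions and regarding the drift as an unstable direction are ideas from renormalization \cite{Koch,KLM}. Solving for an unstable direction backwards is the Lyapunov--Perron method. Norms that include a Lipschitz constant, and the estimate of Lie series, are standard; see \cite{KP} and \cite[Appendix B]{Pos11}. Our contribution is to combine them into the single fixed point of Lemma~\ref{iter}.
\end{remark}

Section~\ref{sec2} contains the three counterexamples and is not used afterwards. The whole proof is in Sections~\ref{sec3} and~\ref{sec4}. Besides elementary complex analysis and ODE theory, it relies on Tychonoff's compactness theorem and on two classical results:
\begin{itemize}
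\item \emph{Invariance of domain.} A continuous injection from an open subset of $\R^n$ to $\R^n$ has open image.
\item \emph{The Schauder--Tychonoff theorem} \cite{Ty}. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
\end{itemize}

\section{Counterexamples}\label{sec2}

In the examples below $P$ does not depend on $x$, so $y$ is constant along orbits. Hence $H(y,x,\xi,\varepsilon)$ has a torus with Diophantine frequency $\alpha$ if and only if
\begin{equation}\label{freq}
\alpha=\omega(\xi)+\varepsilon\,\partial_yP(y,\xi)\qquad\text{for some }y\in G .
\end{equation}
Each example satisfies all the assumptions of \cite[Theorem 1.1]{TL} as printed, including the integrability in Comment~\ref{c1}.

\subsection{Nonexistence of a continuous family when \ref{h2} holds only at real points}\label{ex1}

Let $n=\tau=3$. Almost every vector $(v_1,v_2,1)$ satisfies \eqref{dio} for some $\gamma$. By Fubini's theorem and Lebesgue's density theorem, we can fix $\gamma$ and a Diophantine $v=(v_1,v_2,1)$ with $|v|=1$ such that
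\[
I=\{a\in[-\tfrac1{12},\tfrac1{12}]:\ (v_1+a,v_2,1)\text{ is Diophantine}\}
\]
accumulates at $0$ from both sides. Take $\omega(\xi)=\xi$, $\xi_0=4v$ and $\mathcal O=\mathcal V=\{|\xi-\xi_0|\leqslant3\}$. Then $\mathscr V$ contains the points
\[
\alpha(a,s)=(4+s)(v_1+a,v_2,1),\qquad a\in I,\quad |s|\leqslant2 ,
\]
and they satisfy \eqref{margin} for small $\varepsilon$. For $0<d\leqslant1$ put
\[
g_d(u)=u^3/3+d\sin(u\ln d),\qquad g_0(u)=u^3/3 .
\]
Let $\Delta(\xi)=\xi_1-v_1\xi_3$, and let $d(\xi)$ be the point of $[0,1]$ nearest to $\Delta(\xi)$. On $G=[-1,1]\times[1,2]\times[-1,1]$ define
\[
P(y,\xi)=y_2\,g_{d(\xi)}(y_1/y_2-\xi_3+4).
\]
Since $|d\sin(u\ln d)|\leqslant1$ for $|\operatorname{Im}u|\leqslant1$, this function is uniformly analytic. Since $\partial_dg_d(u)$ and $g_d'(u)$ are bounded for bounded real $u$, it satisfies \ref{h2} with $G\times\T^3$ in place of $U$.

Suppose that, for some $\varepsilon>0$, equation \eqref{freq} with $\alpha=\alpha(a,s)$ has a solution $\xi^*$ that is continuous in $(a,s)$. Write $\Delta^*=\Delta(\xi^*)$, $d=d(\xi^*)$ and $t=y_1/y_2\in[-1,1]$. Then \eqref{freq} says that $\xi_3^*=4+s$, and that the first two components of $(\alpha-\xi^*)/\varepsilon$ are the slope and the intercept of the tangent at $t$ to the graph of $g_d(\cdot-s)$. In particular,
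\begin{equation}\label{cusp}
\Delta^*+\varepsilon g_d'(t-s)=(4+s)a .
\end{equation}
We have $|g_d''(u)-2u|\leqslant d|\ln d|^3|u|\leqslant27e^{-3}|u|$ and $27e^{-3}<2$, so $g_d''$ vanishes only at $0$. By Rolle's theorem, no line is tangent to the graph twice. Thus $t$ is uniquely determined, and by compactness it is continuous in $s$.

Let $a<0$. At $s=-2$ we have $t-s\geqslant1$, so $g_d'(t-s)>0$, and \eqref{cusp} gives $\Delta^*<0$. Moreover, $\Delta^*$ never vanishes, since \eqref{cusp} would then read $\varepsilon(t-s)^2=(4+s)a<0$. Hence $\Delta^*(a,s)<0$ for all $s$. Letting $a\to0^-$ gives $\Delta^*(0,s)\leqslant0$ for all $s$.

Let $a>0$. The continuous function $t-s$ changes sign on $[-2,2]$, so it vanishes at some $s_a$. There \eqref{cusp} gives $\Delta^*+\varepsilon d\ln d>0$, with $0\ln0=0$, and this forces $\Delta^*>e^{-1/\varepsilon}$. Letting $a\to0^+$ along a sequence for which $s_a$ converges, we find $s$ with $\Delta^*(0,s)\geqslant e^{-1/\varepsilon}$. This is a contradiction, so no continuous family exists.

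\subsection{Nonexistence of the torus near the boundary of $\mathscr V$}\label{ex2}

Let $n=\gamma=1$, $\mathcal O=\mathcal V=[2,4]$, $\xi_0=3$, $\omega(\xi)=\xi$ and $P=-y$. Then $\mathscr V=(2,4)$, and \eqref{freq} gives $\xi^*=\hat\xi+\varepsilon$. This lies outside $\mathcal O$ when $\hat\xi>4-\varepsilon$. A margin of order $\varepsilon$ in \eqref{margin} is therefore necessary.

\subsection{Failure of the weaker modulus of continuity}\label{ex3}

Let $n=\gamma=1$, $\mathcal O=\mathcal V=[-1,1]$, $\xi_0=0$, $P=-y$ and $\omega=3+\psi$, where
\[
\psi(\xi)=-\sqrt{-\xi}\ \text{ on }[-1,0],\qquad \psi(\xi)=2a-\frac{(2a-\xi)^2}{a}\ \text{ on }[a,2a],\quad a=\tfrac12,\tfrac14,\ldots
\]
The function $\psi$ is increasing and $\frac12$-H\"older. Its inverse equals $-w^2$ on $[-1,0]$ and $2a-\sqrt{a(2a-w)}$ on $[a,2a]$. Since it fixes every point $2^{-j}$, the inverse is $\frac12$-H\"older too. By \eqref{freq}, the only possible family is $\xi^*(\hat\xi)=\psi^{-1}(\psi(\hat\xi)+\varepsilon)$. For $\varepsilon=2a$, which can be arbitrarily small, it satisfies
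\[
\xi^*(0)-\xi^*(-t)=\sqrt a\,t^{1/4},\qquad 0\leqslant t\leqslant a^2 .
\]
So $\xi^*$ is not $\frac12$-H\"older, and the exponent $\frac14$ given by \eqref{mod} is sharp.

\section{The KAM step}\label{sec3}

\subsection{The norms}

Let $D_s=\{(y,x)\in\mathbb C^{2n}:|y|<s,\ |\operatorname{Im}x|<s\}$, and let $|\cdot|_s$ be the sup-norm on $D_s$. Denote by $\mathcal B_s$ the Banach space of bounded holomorphic functions on $D_s$ that are $2\pi$-periodic in $x$ and real at real points.

Fix a nonempty set $A$ of Diophantine vectors. For a family $f=(f^\alpha)_{\alpha\in A}$ of functions on $D_s$, put
\[
\|f\|_s=\sup_{\alpha}|f^\alpha|_s+\sup_{\alpha\ne\alpha'}\frac{|f^\alpha-f^{\alpha'}|_s}{|\alpha-\alpha'|}.
\]
The second term is $0$ if $A$ is a single point. For families of constants we omit the index $s$, and for vectors we take the largest norm of a component. We usually suppress $\alpha$. The letter $C$ denotes positive constants that depend only on $n,\gamma,\tau$.

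This norm satisfies $\|fg\|_s\leqslant\|f\|_s\|g\|_s$. Moreover, a linear operator that does not depend on $\alpha$ obeys the same bound in $\|\cdot\|$ as in the sup-norm. In particular, for $f=\sum_kf_k(y)e^{\mathrm i\ip kx}$ and any first partial derivative $\partial$, Cauchy's estimates give
\begin{equation}\label{cauchy}
\|\partial f\|_{s-\sigma}\leqslant\sigma^{-1}\|f\|_s,\qquad \|f_ke^{\mathrm i\ip kx}\|_{s-\sigma}\leqslant e^{-\sigma|k|}\|f\|_s .
\end{equation}
By \eqref{dio}, the small divisors satisfy
\begin{equation}\label{div}
\|\ip k\alpha^{-1}\|\leqslant\gamma^{-1}|k|^\tau+n\gamma^{-2}|k|^{2\tau+1}\leqslant C|k|^{2\tau+1}.
\end{equation}

\subsection{Averaging and rescaling}

Write $N=\ip\alpha y$ and $\nu=2\tau+n+3$. Let $[f](y)$ be the average of $f$ over $x\in\T^n$, and let $\ell f=\partial_y[f](0)\in\R^n$ be the \emph{drift} of $f$.

\begin{lemma}\label{step}
For each $0<\eta\leqslant1/2$ there is $c=c(n,\gamma,\tau,\eta)>0$ with the following property. Let $0<4\sigma<s\leqslant2$, and let $f$ be a family in $\mathcal B_s$ with $\|f\|_s\leqslant c\sigma^\nu$. Then there are a family $Tf$ in $\mathcal B_{s-4\sigma}$ and real holomorphic maps $\Phi:D_{s-4\sigma}\to D_s$, with $\Phi-(0,x)$ periodic in $x$, such that
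\begin{enumerate}[label=\rm(\alph*)]
\item $X_{N+f}\circ\Phi=D\Phi\cdot X_{N+f_+}$, where $f_+=\ip{\ell f}y+Tf$;
\item $\|Tf\|_{s-4\sigma}\leqslant4\eta\|f\|_s$;
\item $|D\Phi|\leqslant2$ and $|\Phi(0,x)-(0,x)|\leqslant\|f\|_s/(c\sigma^\nu)$;
\item for each $\alpha$, $(Tf)^\alpha$ is a function of $f^\alpha$ alone, continuous in the sup-norms.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
F=\sum_{k\ne0}\frac{f_k(y)}{\mathrm i\ip k\alpha}e^{\mathrm i\ip kx},\qquad X=X_F,
\]
and let $X$ act on functions as a derivation, so that $XN=[f]-f$. By \eqref{cauchy} and \eqref{div},
\[
\theta:=\frac{2ne}{\sigma}\|X\|_{s-2\sigma}\leqslant\frac{C}{\sigma^2}\sum_{k\ne0}|k|^{2\tau+1}e^{-\sigma|k|}\|f\|_s\leqslant C\sigma^{-\nu}\|f\|_s .
\]
Take $c=\eta^2/C$ with the last constant $C$. Then $\theta\leqslant\eta^2\|f\|_s/(c\sigma^\nu)\leqslant\eta^2$. Applying Cauchy's estimate $m$ times with step $\sigma/m$, and using $m^m\leqslant e^mm!$, we get for every family $g$
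\begin{equation}\label{lie}
\|X^mg\|_{s-3\sigma}\leqslant\Big(\frac{2nm}{\sigma}\|X\|_{s-2\sigma}\Big)^m\|g\|_s\leqslant m!\,\theta^m\|g\|_s .
\end{equation}

Since $|X|_{s-2\sigma}\leqslant\theta\sigma\leqslant\sigma/4$, the flow of $X$ maps $D_{s-3\sigma}$ into $D_{s-2\sigma}$ for all complex times of modulus less than $2$. Its time-one map $\phi$ is symplectic and satisfies $|\phi-\mathrm{id}|_{s-3\sigma}\leqslant\theta\sigma$. Hence $|D\phi|\leqslant2$ on $D_{s-4\sigma}$. Taylor's formula in time gives $g\circ\phi=\sum_{m\geqslant0}X^mg/m!$, and together with $XN=[f]-f$ this yields
\begin{equation}\label{E}
(N+f)\circ\phi=N+[f]+E,\qquad E=\sum_{m\geqslant1}\frac{X^m}{m!}\Big(\frac{mf+[f]}{m+1}\Big).
\end{equation}
By \eqref{lie}, $\|E\|_{s-3\sigma}\leqslant\sum_{m\geqslant1}\theta^m\|f\|_s\leqslant2\eta^2\|f\|_s$.

Next, write $[f]=[f](0)+\ip{\ell f}y+Q(y)$, and let $S(y,x)=(\eta y,x)$. The homogeneous part of degree $m$ of $[f]$ is the average of $e^{-\mathrm imt}[f](e^{\mathrm it}y)$ over $t$, so its norm is at most $\|f\|_s$. Thus $\|Q\circ S\|_s\leqslant\sum_{m\geqslant2}\eta^m\|f\|_s\leqslant2\eta^2\|f\|_s$. Define
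\[
\Phi=\phi\circ S,\qquad Tf=\eta^{-1}(Q+E)\circ S .
\]
The bounds above give (b) and (c). The map $S$ pulls $X_h$ back to $X_{\eta^{-1}h\circ S}$, and by \eqref{E} the function $\eta^{-1}(N+f)\circ\Phi$ differs from $N+f_+$ by a constant. This gives (a).

For (d), take $A=\{\alpha\}$. Then $X$, $[f]$ and $Q$ are bounded linear functions of $f$. So $E$ is a series of continuous polynomials in $f$, and it converges uniformly on the ball $|f|_s\leqslant c\sigma^\nu$.
\end{proof}

\section{Proof of the main KAM results}\label{sec4}

\subsection{The frequency as parameter}

The cube $B=\{w\in\R^n:|w-\Upsilon|\leqslant\vartheta\}$ lies in $\omega(\mathcal V)$. Indeed, $\omega(\mathcal V^o)$ is open by invariance of domain, and $\omega(\mathcal V)$ is compact. By the definition of $\vartheta$, these two sets have the same intersection with $B^o$. This intersection contains $\Upsilon$, so it is all of the connected set $B^o$, and $B\subset\omega(\mathcal V)$ follows by taking closures. The inverse $\omega^{-1}:B\to\mathcal V$ is continuous because $\mathcal V$ is compact.

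A translation of $y$ changes $H$ by a constant, so we may assume that $0\in G^o$. Choose $0<r\leqslant1$ such that $D_{3r}\subset U$ and the real points of $D_{3r}$ lie over $G$. Let $\chi:\R^n\to B$ be the coordinatewise nearest-point map, which is $1$-Lipschitz, and put
\[
p(w)=P\big(\cdot,\cdot,\omega^{-1}(\chi(w))\big)\in\mathcal B_{2r},\qquad w\in\R^n .
\]
These functions are bounded on $D_{3r}$ by some $M>0$. By Montel's theorem they form a relatively compact subset of $\mathcal B_{2r}$. A limit is determined by its values at real points, where $p$ is continuous in $w$. Hence $p:\R^n\to\mathcal B_{2r}$ is continuous. Under \ref{h2} it is $L$-Lipschitz.

If \ref{h2} holds, we take $A=\omega(\mathscr V)$. Otherwise we put $L=0$ and run the argument for each one-point set $A=\{\alpha\}\subset\omega(\mathscr V)$; no constant will depend on $\alpha$. In both cases, every $b:A\to\R^n$ with $\|b\|\leqslant1$ satisfies
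\begin{equation}\label{p}
\|p(\alpha+b(\alpha))\|_{2r}\leqslant M+2L .
\end{equation}

\subsection{The iteration lemma}

Let $q=2^{-\nu-2}$ and $\eta=q/(20n)$, and let $c$ be given by Lemma~\ref{step}. For $j\geqslant0$ put
\[
s_j=r(1+2^{-j}),\qquad\sigma_j=2^{-j-3}r,\qquad\mu_j=(M+2L)\,\varepsilon\,q^j .
\]
Then $s_{j+1}=s_j-4\sigma_j$, and
\begin{equation}\label{kappa}
\frac{5n\mu_j}{c\sigma_j^\nu}=4^{-j}\kappa,\qquad\text{where }\kappa=\frac{5n\mu_0}{c\sigma_0^\nu}.
\end{equation}
Choose $\varepsilon_0$ so that $\kappa\leqslant r/4$ and $2\mu_0/r\leqslant1$ for $\varepsilon<\varepsilon_0$. By \eqref{kappa}, Lemma~\ref{step} applies with $(s,\sigma)=(s_j,\sigma_j)$ whenever $\|f\|_{s_j}\leqslant5n\mu_j$. We denote the corresponding map $T$ by $T_j$.

\begin{lemma}\label{iter}
There are a function $b_0:A\to\R^n$ with $\|b_0\|\leqslant2\mu_0/r$ and families $f_j$ in $\mathcal B_{s_j}$ with $\|f_j\|_{s_j}\leqslant5n\mu_j$ such that
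\[
f_0=\ip{b_0}y+\varepsilon p(\alpha+b_0),\qquad f_{j+1}=\ip{\ell f_j}y+T_jf_j\quad(j\geqslant0).
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of sequences $(b_j)_{j\geqslant0}$ of functions $b_j:A\to\R^n$ with $\|b_j\|\leqslant2\mu_j/r$. Give it the topology of pointwise convergence in $(j,\alpha)$. It is a nonempty closed convex subset of a product of compact cubes, and hence it is compact.

For $(b_j)\in\mathcal K$ define successively
\[
R_0=\varepsilon p(\alpha+b_0),\qquad f_j=\ip{b_j}y+R_j,\qquad R_{j+1}=T_jf_j .
\]
By \eqref{p}, $\|R_0\|_{s_0}\leqslant\mu_0$. If $\|R_j\|_{s_j}\leqslant\mu_j$, then $\|f_j\|_{s_j}\leqslant 2nr\|b_j\|+\mu_j\leqslant5n\mu_j$. So $R_{j+1}$ is defined, and Lemma~\ref{step}(b) gives $\|R_{j+1}\|_{s_{j+1}}\leqslant20n\eta\mu_j=\mu_{j+1}$. These bounds therefore hold for all $j$. Now put
\[
b_j'=b_{j+1}-\ell R_j .
\]
By Cauchy's estimate, $\|b_j'\|\leqslant2q\mu_j/r+\mu_j/r\leqslant2\mu_j/r$, so $(b_j')\in\mathcal K$. By Lemma~\ref{step}(d) and the continuity of $p$, each $b_j'(\alpha)$ is a continuous function of the finitely many coordinates $b_0(\alpha),\ldots,b_{j+1}(\alpha)$.

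Thus $(b_j)\mapsto(b_j')$ is a continuous self-map of $\mathcal K$, and the Schauder--Tychonoff theorem gives a fixed point. At a fixed point $b_{j+1}=b_j+\ell R_j=\ell f_j$, which is the required recursion.
\end{proof}

\subsection{Convergence}

Fix $\alpha\in A$, and let $\Phi_j$ be the map that Lemma~\ref{step} associates with $f_j$. Put $\Psi_0=\mathrm{id}$ and $\Psi_{j+1}=\Psi_j\circ\Phi_j$, and let $K_j(x)=\Psi_j(0,x)$ for $|\operatorname{Im}x|<r$. By Lemma~\ref{step}(c), $|D\Psi_j|\leqslant2^j$ on the convex set $D_{s_j}$. Together with \eqref{kappa}, this gives
\[
|K_{j+1}(x)-K_j(x)|\leqslant2^j|\Phi_j(0,x)-(0,x)|\leqslant2^{-j}\kappa .
\]
So $K_j$ converges uniformly to a real holomorphic map $K$, and $K(x)-(0,x)$ is periodic and bounded by $2\kappa\leqslant r/2$. By Cauchy's estimate, the derivative of $K(x)-(0,x)$ has norm at most $1/2$ at real points. Hence $K$ embeds $\T^n$ in $G\times\T^n$.

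By Lemma~\ref{step}(a), $X_{N+f_0}\circ\Psi_j=D\Psi_j\cdot X_{N+f_j}$. Setting $y=0$ and using $X_N=(0,\alpha)$, we obtain
\[
|X_{N+f_0}\circ K_j-DK_j\,\alpha|\leqslant2^j|X_{f_j}(0,x)|\leqslant2^j\,\frac{5n\mu_j}{\sigma_j}\leqslant2^{-j}c\kappa .
\]
Letting $j\to\infty$ shows that $K$ is an analytic invariant torus with frequency $\alpha$ of
\begin{equation}\label{final}
N+f_0=\ip{\alpha+b_0(\alpha)}y+\varepsilon p(\alpha+b_0(\alpha)).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $C_*=\lceil2(M+2L)/r\rceil$, so that $|b_0|\leqslant C_*\varepsilon$. Decrease $\varepsilon_0$ so that $C_*\varepsilon_0\leqslant\vartheta$. For $\hat\xi\in\mathscr V$ and $\alpha=\omega(\hat\xi)$, define
\[
w(\alpha)=\chi(\alpha+b_0(\alpha)),\qquad\xi^*(\hat\xi)=\omega^{-1}(w(\alpha)).
\]
Dividing a segment in $B$ into $m$ equal parts shows that
\begin{equation}\label{sub}
|\omega^{-1}(w)-\omega^{-1}(w')|\leqslant m\varphi(\delta)\qquad\text{if }w,w'\in B,\ |w-w'|\leqslant m\delta,\ m\in\mathbb N^+ .
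\end{equation}

Since $\chi(\alpha)=\alpha$, we have $|w(\alpha)-\alpha|\leqslant C_*\varepsilon$, and \eqref{sub} gives (i).

If \eqref{margin} holds, then $\alpha+b_0(\alpha)\in B$, so $w(\alpha)=\alpha+b_0(\alpha)$. The Hamiltonian \eqref{final} is then $H(y,x,\xi^*(\hat\xi),\varepsilon)$, which proves (ii).

Under \ref{h2} we have $A=\omega(\mathscr V)$ and $\|b_0\|\leqslant1$. So $w$ is $2$-Lipschitz on $\omega(\mathscr V)$, which gives \eqref{mod} and the continuity of $\xi^*$. If $\omega^{-1}$ is $\Lambda$-Lipschitz, the right side of \eqref{mod} is at most $2\Lambda|\omega(\hat\xi)-\omega(\tilde\xi)|$. If $\omega$ is $\Lambda$-Lipschitz, then \eqref{sub} gives $|\xi^*(\hat\xi)-\xi^*(\tilde\xi)|\leqslant\lceil2\Lambda\rceil\varphi(|\hat\xi-\tilde\xi|)$, and $\varphi$ is the modulus of continuity of $\omega^{-1}$. This proves (iii). \qed

\end{document}
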